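# How Long Chaos Stays Hidden

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field of many independent, periodically driven chaotic oscillators is close to periodic. We ask whether an observer who removes the periodic part and amplifies the rest can recover the chaos. For a broad class of attractors we find the exact limiting error of the best test that distinguishes a noisy record of this field from Gaussian noise with the same spectrum. With $N$ oscillators, and measurement noise comparable to the fluctuations, the record must span of order $N^{r-2}$ drive periods. Here $r\ge3$ is the order of the first nonzero higher cumulant of one oscillator. Without measurement noise, and for a positive spectrum, the normalized fluctuations follow a Gaussian process for all time with mean square error $O(1/N)$. A synchronized cluster shortens the required record once it has about $N^{1/r}$ members, before it appreciably changes the spectrum.

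---

Experiments on strongly driven media seldom resolve single scatterers. A hydrophone near a cloud of cavitating bubbles, for instance, records only the sum of their fields. Sushchik and Rulkov [1] pointed out that such a sum can look regular although every term is chaotic. For $N$ uncoupled oscillators they found that the spectral lines locked to the drive grow as $N^2$, and the continuous spectrum only as $N$. This comparison of powers leaves a loophole. A periodic signal is easy to subtract, and the remainder can be amplified and tested for nonlinearity [2,3]. Whether the chaos is really hidden depends on what the best such test can do with a record of length $T$.

The difficulty of telling high-dimensional chaos from noise is well known [4], and Gaussian processes have been used to model the remainder [5]. For weakly coupled maps, Cheng [6] proved Gaussian fluctuations with an error $Ce^{Ct}/\sqrt N$ at time $t$, which is small for times of order $\log N$. One can also treat the record as a sum of independent vectors in $\mathbb R^T$. The optimal general bound on its squared Wasserstein distance from a Gaussian is of order $T^2/N$ [7], which hides a noisy record for $T\ll\sqrt N$. The better bound $T/N$ of Ref. [8] needs a Poincaré inequality uniform in $T$, which is not available for deterministic trajectories. Exact entropy asymptotics are known in fixed dimension [9].

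Here we determine the true threshold for independent oscillators, including its constant, the shape of the transition and an optimal test. The transition has the error-function form that Rácz and Richey found for Wishart matrices [10]. We also show that, in mean square, the noiseless field stays close to Gaussian noise forever. We then apply the result to partial synchronization.

As a model, take $N$ copies of a damped driven oscillator,

$$\ddot x_j+\nu\dot x_j+U'(x_j)=A\sin\Omega t ,$$

with states drawn independently from the invariant measure of a chaotic attractor. Sample the response $\dot x_j$ once per drive period. The coherent part of the field is then a constant, which we subtract. What remains are independent copies $X^j$ of a bounded, centered, stationary sequence $X=(X_t)_{t\in\mathbb Z}$, not identically zero. Our only dynamical assumption is that $X$ has a rapidly converging coding by independent symbols.

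**(H)** $X$ is a function of independent random variables $(\epsilon_k)_{k\in\mathbb Z}$, and for every $n$,

$$\sup_t E\big|X_t-E[X_t\mid\epsilon_{t-m},\dots,\epsilon_{t+m}]\big|=O(m^{-n}).$$

We verify below that (H) holds for Hölder observables of every mixing map that has a Young tower with exponential return-time tails [11]. This class includes mixing Axiom A attractors and the mixing rank-one attractors of periodically forced dissipative oscillators [12].

Let $\Sigma_{st}=E X_sX_t$, and let $\kappa_{t_1\dots t_m}$ denote the joint cumulants of $X$. Let $r\ge3$ be the smallest order above two at which some cumulant is nonzero. It exists because a bounded nonconstant variable is not Gaussian. The spectrum and the polyspectrum of one oscillator are

$$f(\omega)=\sum_t\Sigma_{0t}e^{-i\omega t},\qquad B=\sum_{t_1,\dots,t_{r-1}}\kappa_{0t_1\dots t_{r-1}}e^{-i(\omega_1t_1+\dots+\omega_{r-1}t_{r-1})}.$$

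In units of the measurement noise, the observer records

$$Z_t=S_t+\xi_t,\qquad S_t=\sum_{j=1}^Nw_jX^j_t,\qquad t=1,\dots,T. \tag{1}$$

The $\xi_t$ are independent standard Gaussians, and the weights $w_j>0$ describe gain and geometry. Put

$$\beta=\sum_jw_j^2,\qquad\eta=\sum_jw_j^r,\qquad w_*=\max_jw_j .$$

Let $P$ be the law of the record, with density $p$. Let $Q$, with density $q$, be the centered Gaussian law with the same covariance $\Gamma=I+\beta\Sigma$. The least possible sum of the two error probabilities in deciding between $P$ and $Q$ is $1-d_{TV}(P,Q)$, where $d_{TV}$ is the total variation distance. This limit applies to every method, including estimates of dimensions, entropies and Lyapunov exponents.

With $\omega_r=-\omega_1-\dots-\omega_{r-1}$, define

$$J(\beta)=\frac1{r!}\int_{[-\pi,\pi]^{r-1}}\frac{|B|^2}{\prod_{i=1}^r\big(1+\beta f(\omega_i)\big)}\,\frac{d\omega_1\cdots d\omega_{r-1}}{(2\pi)^{r-1}}>0. \tag{2}$$

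For $\mathbf b=(b_1,\dots,b_m)$ write $\partial_{\mathbf b}=\partial_{b_1}\cdots\partial_{b_m}$, and let $H_{\mathbf b}=(-1)^m\partial_{\mathbf b}q/q$ be the Hermite polynomials of $Q$. Our test statistic is

$$\Lambda=\frac\eta{r!}\sum_{\mathbf b\in\{1,\dots,T\}^r}\kappa_{\mathbf b}H_{\mathbf b}(Z).$$

For $r=3$ it matches the bispectrum of the record against that of one oscillator, in the spirit of the tests of Ref. [2].

**Theorem 1.** *Assume (H). Consider any sequence of ensembles and records with $w_*\to0$, $\beta\to\beta_0<\infty$ and $T\eta^2\to\tau\in[0,\infty]$. Then, with $J=J(\beta_0)$,*

$$d_{TV}(P,Q)\longrightarrow\operatorname{erf}\sqrt{J\tau/8}. \tag{3}$$

*If $0<\tau<\infty$, then under $Q$ the statistic $\Lambda$ converges in law to $\mathcal N(0,J\tau)$, and $\log(p/q)-\Lambda\to-J\tau/2$ in probability. The test that rejects $Q$ when $\Lambda>J\tau/2$ attains the least error in the limit.*

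Thus chaos is invisible for $T\ll T_*=1/(J\eta^2)$, and its non-Gaussian signature is detected reliably for $T\gg T_*$. Suppose that noise of standard deviation $\sigma$ is added to the amplified fluctuation $N^{-1/2}\sum_jX^j$. Then $w_j=1/(\sigma\sqrt N)$ and

$$T_*=\sigma^{2r}N^{r-2}/J(\sigma^{-2}). \tag{4}$$

This is of order $N$ when the bispectrum is nonzero. It is at least of order $N^2$ when $X$ and $-X$ have the same law. If the noise is instead added to the mean field $N^{-1}\sum_jX^j$, then $T_*=\sigma^{2r}N^{2r-2}/J(0)$, which is at least of order $N^4$.

For the Chebyshev maps, $X_t=\sqrt2\cos(d^t\theta)$ with $\theta$ uniform, everything is explicit. The base-$d$ digits of $\theta/2\pi$ give (H), and $f=1$.

- For the logistic map, $d=2$, the only nonzero third cumulant up to shifts and permutations is $\kappa_{001}=2^{-1/2}$. Equation (4) gives $T_*=4(1+\sigma^2)^3N$.
- For $d=3$ the third cumulants vanish. The nonzero fourth ones are $\kappa_{0000}=-3/2$ and $\kappa_{0001}=1/2$, and $T_*=\frac{96}{13}(1+\sigma^2)^4N^2$.

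Some noise is needed in Theorem 1, because an exact record with $T>2N$ lies in a set of Lebesgue measure zero. The noiseless field is nevertheless hidden in the sense of Ornstein's process distance [13].

**Theorem 2.** *Assume (H). Let $S=N^{-1/2}\sum_jX^j$, and let $G$ be the centered Gaussian process with spectrum $f$. If $\min f>0$, then $S$ and $G$ can be realized as a stationary pair such that, almost surely,*

$$\lim_{T\to\infty}\frac1T\sum_{t=1}^T(S_t-G_t)^2\le\frac CN. \tag{5}$$

*Without the condition on $f$, the bound $C/\sqrt N$ holds. If $r=3$, every stationary pair has $E(S_0-G_0)^2\ge c/N$ for large $N$, with $c>0$.*

This effect depends on chaos and does not follow from the central limit theorem alone. Suppose that $X$ has zero entropy and an absolutely continuous spectrum, as for the horocycle flow. Then $S$ has zero entropy, while $G$ is a moving average of independent variables. Such processes are independent in every stationary joint realization [14], so $E(S_0-G_0)^2=2\Sigma_{00}$ for every $N$.

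We now prove the theorems. The main tool is a cumulant expansion of the kind introduced by Barbour [15], with a remainder that does not grow with $T$. We obtain it by resampling one symbol at a time, as in Ref. [16], and by Gaussian smoothing, as in the work of Bonis [7].

Constants $C$ may depend on $X$, on the orders involved and on an upper bound for $\beta$. They never depend otherwise on $T$, $N$, the weights or the time indices. We write $\|\cdot\|_n$ for the $L^n$ norm, $|\cdot|$ for the Euclidean norm, and $\langle k\rangle=1+|k|$.

Let $\epsilon^k$ be the sequence $\epsilon$ with $\epsilon_k$ replaced by an independent copy $\epsilon_k'$. Let $E'$ denote averaging over that copy. For a function $u$ of $\epsilon$, put

$$\Delta_ku=u(\epsilon)-u(\epsilon^k),\qquad A_ku=\Delta_kE[u\mid\epsilon_l,\ l\le k].$$

Then $\|A_ku\|_n\le\|\Delta_ku\|_n$. Since $X$ is bounded, (H) gives

$$\|\Delta_kX_t\|_n\le C_n\langle k-t\rangle^{-n}\quad\text{for all }n. \tag{6}$$

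The variables $E'A_ku$ are the martingale differences of $u$, and $A_ku$ changes sign when $\epsilon_k$ and $\epsilon_k'$ are exchanged. Hence

$$\operatorname{Cov}(u,v)=\tfrac12\sum_kE[A_ku\,\Delta_kv]. \tag{7}$$

In particular, $\Sigma_{0t}$ decays faster than any power of $|t|$.

Fix a time $a$ and measure localization near $a$ by

$$[u]_n=\|u\|_n+\sup_k\langle k-a\rangle^n\|\Delta_ku\|_n .$$

By (6), $[X_a]_n\le C_n$. For $\mathbf b\in\mathbb Z^m$ define

$$\Theta_{\mathbf b}u=\tfrac12\sum_kE'y_{k\mathbf b},\qquad y_{k\mathbf b}=A_ku\prod_{i=1}^m\Delta_kX_{b_i}.$$

**Lemma 1.** *For $n'=2n+m+2$ we have $\sum_{\mathbf b\in\mathbb Z^m}[\Theta_{\mathbf b}u]_n\le C[u]_{n'}$.*

*Proof.* Let $\rho$ be the largest of $|k-a|,|b_1-a|,\dots,|b_m-a|$. Since $\langle\rho\rangle\le\langle k-a\rangle\prod_i\langle b_i-k\rangle$, Hölder's inequality and (6) give

$$\|y_{k\mathbf b}\|_n\le C[u]_{n'}\langle\rho\rangle^{-n'}.$$

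If $|l-a|\le2\rho$, use $\|\Delta_lE'y_{k\mathbf b}\|_n\le2\|y_{k\mathbf b}\|_n$. If $|l-a|>2\rho$, then $l\ne k$ and $|l-b_i|\ge|l-a|/2$. Resampling $\epsilon_l$ in one factor at a time then gives

$$\|\Delta_lE'y_{k\mathbf b}\|_n\le C[u]_{n'}\langle l-a\rangle^{-n'}.$$

Together these bounds give $[E'y_{k\mathbf b}]_n\le C[u]_{n'}\langle\rho\rangle^{-m-2}$, which is summable over $(k,\mathbf b)\in\mathbb Z^{m+1}$. ∎

Next we record the effect of smoothing. For a bounded function $F$ on $\mathbb R^T$ and $\sigma>0$, let

$$\phi(x)=F_\sigma(x)=EF(x+\sigma\xi),\qquad\bar F(x)=\big(EF(x+\sigma\xi)^2\big)^{1/2}.$$

For unit vectors $e_1,\dots,e_m$ and $|v|\le\sigma$,

$$|\partial_{e_1}\cdots\partial_{e_m}\phi(x+v)|\le C_m\sigma^{-m}\bar F(x). \tag{8}$$

Indeed, the derivative equals $\sigma^{-m}E[F(x+\sigma\xi)\Psi(\xi)]$, where $\Psi$ is a Hermite polynomial in $\xi-v/\sigma$ times $\exp(v\cdot\xi/\sigma-|v|^2/2\sigma^2)$. This function involves at most $m+1$ Gaussian coordinates and has $L^2$ norm at most $C_m$.

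For arbitrary $v$, put $x'=x-v$ and $\bar F_2=\bar F(x)+\bar F(x')$. Then

$$\Big|\phi(x)-\phi(x')-\sum_{m=1}^M\frac{(-1)^{m-1}}{m!}(v\cdot\nabla)^m\phi(x)\Big|\le C_M\Big(\frac{|v|}\sigma\Big)^{M+1}\bar F_2, \tag{9}$$

$$\Big|\phi(x)-\phi(x')-\tfrac12v\cdot\big(\nabla\phi(x)+\nabla\phi(x')\big)\Big|\le C\Big(\frac{|v|}\sigma\Big)^3\bar F_2. \tag{10}$$

For $|v|\le\sigma$ these follow from (8) by Taylor's formula and the trapezoid rule. For $|v|>\sigma$, bound each term separately by (8) at $x$ or at $x'$.

**Lemma 2.** *Let $S=R+w(X_1,\dots,X_T)$, where $w>0$ and the vector $R$ is independent of $\epsilon$. Put $\|F\|=\|F(S+\sigma\xi)\|_2$. For each $M\ge0$ there is $n$ such that, for every centered $u$ with all norms $[u]_{n'}$ finite,*

$$\Big|E[u\phi(S)]-\sum_{m=1}^M\frac{w^m}{m!}\sum_{\mathbf b\in\{1,\dots,T\}^m}\kappa(u,X_{b_1},\dots,X_{b_m})\,E\partial_{\mathbf b}\phi(S)\Big|\le C_{M,\sigma}[u]_n\,w^{M+1}\|F\|.$$

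*Moreover, $\sum_{\mathbf b\in\mathbb Z^m}|\kappa(u,X_{b_1},\dots,X_{b_m})|\le C[u]_n$ for $m\le M$.*

*Proof.* We first prove this with some coefficients $c_{\mathbf b}(u)$ in place of $\kappa/m!$. They will be independent of $w,R,F,\sigma$ and $T$. We use induction on $M$, for all $\sigma$ at once.

Let $S^k=S-w\Delta_kX$, which has the same law as $S$. Applying (7) conditionally on $R$ gives

$$E[u\phi(S)]=\tfrac12\sum_kE\big[A_ku\,\big(\phi(S)-\phi(S^k)\big)\big]. \tag{11}$$

Insert (9) with $v=w\Delta_kX$. We have $\|\bar F(S)\|_2=\|\bar F(S^k)\|_2=\|F\|$. By (6), every moment of $|\Delta_kX|\le\sum_t|\Delta_kX_t|$ is bounded uniformly in $k$ and $T$. Hölder's inequality therefore bounds the remainder by

$$Cw^{M+1}\|F\|\sum_k\|A_ku\|_4\le Cw^{M+1}[u]_4\|F\|.$$

This settles $M=0$. For $M\ge1$ the remaining terms are

$$\sum_{m=1}^M\frac{(-1)^{m-1}w^m}{m!}\sum_{\mathbf b}E\big[\Theta_{\mathbf b}u\;\partial_{\mathbf b}\phi(S)\big].$$

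Split $\Theta_{\mathbf b}u$ into its mean and its centered part. The mean gives a term of the required form. To the centered part apply the induction hypothesis, with order $M-m$, noise level $\sigma'=\sigma/\sqrt2$ and function $F'=\partial_{\mathbf b}F_{\sigma'}$. Here $F'_{\sigma'}=\partial_{\mathbf b}\phi$, and (8) gives $\|F'(S+\sigma'\xi)\|_2\le C\|F\|$. By Lemma 1, the resulting coefficients and remainders are summable over $\mathbf b$. This completes the induction.

To identify the coefficients, take $R=0$ and $\phi(x)=e^{i\lambda\cdot x}$, treating real and imaginary parts separately. Divide the expansion by $E\phi(S)$ and let $w\to0$. The ratio $E[ue^{iw\lambda\cdot X}]/Ee^{iw\lambda\cdot X}$ is the generating function of the cumulants $\kappa(u,X_{b_1},\dots,X_{b_m})$. So the symmetrization of $c_{\mathbf b}(u)$ equals $\kappa/m!$. The same argument applies in any finite window of times, and hence to all $\mathbf b\in\mathbb Z^m$. ∎

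In particular, the cumulants of $X$ are absolutely summable when one index is fixed, so $B$ is continuous.

*Proof of Theorem 1.* We show that the gradient of $\ell=\log(p/q)$ is close to that of $\Lambda$, and then integrate this relation.

First we bound $D=\Gamma^{-1}$, which has operator norm $\|D\|\le1$. Let $\hat t$ be the diagonal matrix with entries $t-a$. The commutator of $\hat t$ with $\Gamma$ has norm at most $\beta\sum_t|t\Sigma_{0t}|$. Since $\hat te_a=0$, we have $\hat tDe_a=-D(\hat t\Gamma-\Gamma\hat t)De_a$. It follows that

$$\sum_b\langle b-a\rangle^2D_{ab}^2\le C,\qquad\text{and hence}\qquad\sum_b|D_{ab}|\le C. \tag{12}$$

For smooth compactly supported $F$ and $\phi=F_1$, integration by parts gives

$$E[(\Gamma\nabla\ell)_a(Z)\,F(Z)]=E[S_a\phi(S)]-\beta\sum_b\Sigma_{ab}E\partial_b\phi(S). \tag{13}$$

Write $E[S_a\phi(S)]=\sum_jw_jE[X_a^j\phi(S)]$. Apply Lemma 2 to each oscillator, with $M=r-1$ and with $R$ the field of all the others. The terms with $m=1$ cancel the last term of (13). Those with $1<m<r-1$ vanish by the definition of $r$. The remainders add up to at most $Cw_*\eta\|F\|$.

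Also $E\partial_{\mathbf b}\phi(S)=E[F(Z)H^p_{\mathbf b}(Z)]$, where $H^p_{\mathbf b}=(-1)^m\partial_{\mathbf b}p/p$. Such $F$ are dense in $L^2(P)$, so

$$\Big\|(\Gamma\nabla\ell)_a-\frac\eta{(r-1)!}\sum_{\mathbf b\in\{1,\dots,T\}^{r-1}}\kappa_{a\mathbf b}H^p_{\mathbf b}\Big\|_{L^2(P)}\le Cw_*\eta. \tag{14}$$

Each $H^p_{\mathbf b}(Z)$ is the conditional expectation, given $Z$, of a standard Hermite polynomial in $\xi$. It is therefore uniformly bounded in every $L^n(P)$. By (12) and (14), $\|\partial_a\ell\|_2\le C\eta$. The Gaussian logarithmic Sobolev inequality [17] now gives

$$E_P\,\ell\le\tfrac12\|\Gamma\|\,E_P|\nabla\ell|^2\le CT\eta^2. \tag{15}$$

With Pinsker's inequality, this proves (3) for $\tau=0$.

Next we replace $H^p_{\mathbf b}$ by $H_{\mathbf b}$ in (14). The derivatives of $\log p$ are polynomials in the $H^p_{\mathbf b}$, so they are bounded in every $L^n(P)$. So are those of $\log q$, by (12) and Hoeffding's inequality for $S_t$. The derivatives of $\ell$ therefore have the same property. If $\psi$ is one of them, then

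$$E_P(\partial_b\psi)^2=-E_P\big[\psi\,(\partial_b^2\psi+\partial_b\psi\,\partial_b\log p)\big]\le C\|\psi\|_2 .$$

There are no boundary terms, because $p$ is a Gaussian convolution of a compactly supported law.

Starting from $\|\partial_a\ell\|_2\le C\eta$, induction shows that every derivative of $\ell$ of order at most $r$ is $O(\eta^c)$ in $L^2(P)$, for some $c>0$. By interpolation the same holds in $L^4(P)$, with a smaller $c$. Since $p=qe^\ell$, the difference $H^p_{\mathbf b}-H_{\mathbf b}$ is a polynomial in derivatives of $\log q$ and $\ell$, and each monomial contains a derivative of $\ell$. Thus $\|H^p_{\mathbf b}-H_{\mathbf b}\|_2\le C\eta^c$.

The $H_{\mathbf b}$ have generating function $\exp(v\cdot Dz-\frac12v\cdot Dv)$, from which

$$(\Gamma\nabla\Lambda)_a=\frac\eta{(r-1)!}\sum_{\mathbf b}\kappa_{a\mathbf b}H_{\mathbf b}.$$

Combining this with (14) and summing over $a$, we obtain

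$$E_P|\nabla(\ell-\Lambda)|^2\le CT\eta^2(w_*+\eta^c)^2. \tag{16}$$

Now let $0<\tau<\infty$. Since $\eta\le\beta w_*^{r-2}\to0$, we have $T\to\infty$, and the right side of (16) tends to zero. Orthogonality of the Hermite polynomials gives $E_Q\Lambda=0$ and

$$E_Q\Lambda^2=\frac{\eta^2}{r!}\sum_{\mathbf b,\mathbf b'}\kappa_{\mathbf b}\kappa_{\mathbf b'}\prod_{i=1}^rD_{b_ib_i'}.$$

Let $D^\infty$ be the inverse of $I+\beta_0\Sigma$ on square-summable sequences indexed by $\mathbb Z$. Restrict the column $D^\infty e_a$ to the window and apply $\Gamma$. The result is $e_a$, up to an error whose norm tends to zero as $\beta\to\beta_0$ and $a$ recedes from the ends of the window. Hence $D_{ab}-D^\infty_{ab}\to0$ for such $a$.

For fixed $b_1$, the sum above has uniformly small tails, by (12) and the summability of $\kappa$. We may therefore pass to the limit, and Parseval's identity gives $E_Q\Lambda^2\to J\tau$. Also $E_Q|\nabla\Lambda|^2\le r\|D\|E_Q\Lambda^2\le C$.

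In whitened coordinates, $\Lambda$ is an element of the $r$th Wiener chaos with kernel $\eta\tilde\kappa/r!$, where $\tilde\kappa=(D^{1/2})^{\otimes r}\kappa$. By the theorem of Nualart and Peccati [18], such a sequence with convergent variance is asymptotically Gaussian if the contractions of the kernel with itself over $1,\dots,r-1$ indices tend to zero in Hilbert–Schmidt norm.

View $\kappa$ as a matrix by splitting its indices into two nonempty groups. Its absolute row and column sums are bounded, so $\kappa$ and $\tilde\kappa$ have bounded operator norm. Each contraction therefore has norm at most $C\eta^2\|\tilde\kappa\|_{HS}\le C\eta^2\sqrt T\to0$. Thus $\Lambda$ converges in law under $Q$ to $\zeta\sim\mathcal N(0,J\tau)$.

It remains to integrate (16). Put $L=p/q$, $V=Le^{-\Lambda}$ and $W=V/(1+V)$. Then $0<W<1$ and $|\nabla W|^2\le V|\nabla(\ell-\Lambda)|^2$. Let $\chi$ be the continuous piecewise linear cutoff equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $W_K=W\chi(\Lambda/K)$,

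$$E_Q|\nabla W_K|^2\le2e^{2K}E_P|\nabla(\ell-\Lambda)|^2+2K^{-2}E_Q|\nabla\Lambda|^2,$$

and $E_Q(W-W_K)^2\le Q(|\Lambda|>K)\le CK^{-2}$. The Gaussian Poincaré inequality gives $\limsup\operatorname{Var}_QW\le CK^{-2}$ for every $K$. Hence $\operatorname{Var}_QW\to0$.

Every subsequence therefore has a further subsequence along which $V$ converges in $Q$-probability to a constant $v_0$. This constant is finite because $L$ and $\Lambda$ are tight. So $L$ converges in law to $v_0e^\zeta$. By (15), $E_Q[L\log L]$ is bounded, so $L$ is uniformly integrable. Hence $1=v_0Ee^\zeta$, that is, $v_0=e^{-J\tau/2}$. Consequently

$$d_{TV}(P,Q)=E_Q(L-1)_+\longrightarrow E\big(e^{\zeta-J\tau/2}-1\big)_+=\operatorname{erf}\sqrt{J\tau/8}.$$

The quantity $E_Q[(L-1)\mathbf 1_{\Lambda>J\tau/2}]$ has the same limit, so the stated test is asymptotically optimal.

Finally, if $\tau=\infty$, keep only the first $\lfloor\tau'/\eta^2\rfloor$ samples and let $\tau'\to\infty$. Discarding samples cannot increase $d_{TV}$. ∎

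*Proof of Theorem 2.* Now $w_j=w=N^{-1/2}$. Let $p_s$ be the density of $S+\sqrt s\,\xi$ on a window of length $T$. Put $\Gamma_s=\Sigma+sI$, and let $\ell_s$ be the logarithm of the ratio of $p_s$ to the $\mathcal N(0,\Gamma_s)$ density. Identity (13) holds for $\Gamma_s\nabla\ell_s$, with $\beta=1$ and $\phi=F_{\sqrt s}$.

This time insert (10) into (11). Exchanging $\epsilon_k$ and $\epsilon_k'$ preserves $A_kX_a\,\Delta_kX$ and swaps $S$ with $S^k$. The two gradient terms therefore contribute equally, and

$$E[X^j_a\phi(S)]=w\sum_bE[\Theta_bX^j_a\;\partial_b\phi(S)]+O(w^3s^{-3/2})\|F\|.$$

By (7), $E\Theta_bX_a=\Sigma_{ab}$. Independence of the oscillators and Lemma 1 give

$$\sum_b\Big\|\frac1N\sum_j\Theta_bX^j_a-\Sigma_{ab}\Big\|_2\le\frac C{\sqrt N}.$$

By (8), $\|\partial_b\phi(S)\|_2\le Cs^{-1/2}\|F\|$. For $s\ge1/N$ we conclude that

$$\big(E_{p_s}|\Gamma_s\nabla\ell_s|^2\big)^{1/2}\le C\sqrt T\big(N^{-1/2}s^{-1/2}+N^{-1}s^{-3/2}\big)\le C\sqrt{\frac T{Ns}}. \tag{17}$$

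We convert this into a coupling by the heat-flow method of Otto and Villani [19]. Fix $s_0\ge1/N$, draw $z_{s_0}$ from $p_{s_0}$, and solve $dz_s/ds=-\frac12\nabla\log p_s(z_s)$. The vector field is Lipschitz in $z$ because $S$ is bounded, and $z_s$ has density $p_s$. The variable $y_s=\Gamma_s^{-1/2}z_s$ obeys

$$\frac{dy_s}{ds}=-\tfrac12\Gamma_s^{-3/2}\,(\Gamma_s\nabla\ell_s)(z_s).$$

By (17) it converges in $L^2$ as $s\to\infty$, and its limit $y_\infty$ is standard Gaussian. Let $f_0=\min f$. Then $\|\Gamma_{s_0}^{1/2}\Gamma_s^{-3/2}\|\le1/(f_0+s)$.

Compare $z_{s_0}$ with $\Gamma_{s_0}^{1/2}y_\infty$, and remove the noise of variance $s_0$ from both. For the quadratic Wasserstein distance on the window this gives

$$\mathcal W_2(S,G)\le2\sqrt{Ts_0}+C\sqrt{\frac TN}\int_{s_0}^\infty\frac{ds}{(f_0+s)\sqrt s}.$$

If $f_0>0$, take $s_0=1/N$ to get $\mathcal W_2^2\le CT/N$. Otherwise take $s_0=N^{-1/2}$ to get $\mathcal W_2^2\le CT/\sqrt N$.

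The passage to infinite time is standard [13]. Extend the optimal coupling on the window to a coupling of the full processes, average it over the $T$ shifts, and take a weak limit as $T\to\infty$. This gives a stationary pair with the same bound on the error per sample. Both $S$ and $G$ are mixing, the former by (H). Some ergodic component of the pair therefore has the same marginals and no larger error. The ergodic theorem yields (5).

If $r=3$, choose a finitely supported $\lambda$ for which $\lambda\cdot X$ has third cumulant $k_3\ne0$. Expanding the characteristic function gives

$$E\sin(\lambda\cdot S)=-\frac{k_3}{6\sqrt N}\,e^{-\lambda\cdot\Sigma\lambda/2}+O(1/N),$$

whereas $E\sin(\lambda\cdot G)=0$. For any stationary pair, the difference is at most $\|S_0-G_0\|_2\sum_t|\lambda_t|$. This proves the lower bound. ∎

We still have to verify (H) for a mixing map with a Young tower whose return times have exponential tails. By Theorem 2.4 of Ref. [20], such a map is a Lipschitz, measure-preserving factor of a tower over a Bernoulli shift, again with exponential tails. In other words, renewal times cut the orbit into blocks labeled by independent, identically distributed letters, and each letter fixes the length $h$ of its block. The position in the current block and the $n$ letters on either side determine the state within $O(\gamma^n)$, where $\gamma<1$.

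Let $d_0$ be the greatest common divisor of the block lengths, and condition the renewal times to lie in $d_0\mathbb Z$. This replaces the invariant measure of the map by an absolutely continuous measure invariant under its $d_0$th iterate. That iterate is ergodic, so the law of $X$ is unchanged.

Attach an independent letter $\epsilon_k$ to each time $k$, and let a renewal at $k$ be followed by one at $k+h(\epsilon_k)$. The sequences started at $k$ and at $k-d_0$ evolve independently until they meet, and coincide afterwards. Their meeting time has all moments, because $h$ does [21]. By the Borel–Cantelli lemma, the sequences started at $k\to-\infty$ in $d_0\mathbb Z$ converge. By the renewal theorem, the limit has the required law.

Outside an event of probability $O(m^{-n})$, for any $n$, two things hold:

- The limit agrees on $[t-m/2,\infty)$ with the sequence started at the first multiple of $d_0$ after $t-m$.
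- No block meeting $[t-m,t+m]$ is longer than $\sqrt m$.

Then $\epsilon_{t-m},\dots,\epsilon_{t+m}$ determine the Hölder observable $X_t$ within $O(\gamma^{c\sqrt m})$. This proves (H).

We turn to synchronization, which according to Ref. [1] exposes the chaos. The unequal weights in Theorem 1 make this quantitative for cluster states. Suppose that $N_c$ oscillators follow one common trajectory of the single-oscillator dynamics, and that the others remain independent. Such a state is an exact solution when the coupling acts only inside the cluster and vanishes at synchrony. The cluster enters (1) as one oscillator with $N_c$ times the usual weight. In the normalization of (4),

$$\beta=\frac{N-N_c+N_c^2}{\sigma^2N},\qquad\eta=\frac{N-N_c+N_c^r}{\sigma^rN^{r/2}}.$$

For $N_c\ll\sqrt N$, Theorem 1 applies and the limiting spectrum is unchanged. The threshold, however, becomes

$$T_*(N_c)\sim\frac{T_*(1)}{(1+N_c^r/N)^2}.$$

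Synchronization thus begins to expose the chaos at $N_c\sim N^{1/r}$. For $r=3$ and $N=10^9$, a cluster of $10^3$ oscillators divides $T_*$ by about four, while it raises the continuous spectrum by about $0.1\%$.

In conclusion, removing the periodic part of the field does not by itself reveal microscopic chaos. The record must also be longer than $T_*$, and Eq. (3) gives the best performance that any method can reach at that scale. The threshold is set by the spectrum and the first nonzero polyspectrum of a single oscillator. Longer records reveal non-Gaussian statistics, yet by Theorem 2 the field remains close to Gaussian noise in mean square.

These results concern independent oscillators or independent clusters, sampled once per period. We have not proved (H) for the particular oscillator simulated in Ref. [1]. Nor do we treat weak all-to-all coupling, where the response of the elements to the fluctuating field should also contribute to the polyspectrum.

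---

[1] M. M. Sushchik and N. F. Rulkov, *Hidden chaos*, arXiv:nlin/0106008 (2001).

[2] T. Subba Rao and M. M. Gabr, J. Time Ser. Anal. **1**, 145 (1980); M. J. Hinich, ibid. **3**, 169 (1982).

[3] J. Theiler, S. Eubank, A. Longtin, B. Galdrikian and J. D. Farmer, Physica D **58**, 77 (1992).

[4] M. Cencini, M. Falcioni, E. Olbrich, H. Kantz and A. Vulpiani, Phys. Rev. E **62**, 427 (2000).

[5] C. L. Wormell and G. A. Gottwald, J. Stat. Phys. **172**, 1479 (2018).

[6] R. Cheng, *Propagation of chaos and Gaussian fluctuations for mean-field coupled maps*, arXiv:2608.25772 (2026).

[7] A. Zhai, Probab. Theory Relat. Fields **170**, 821 (2018); T. Bonis, ibid. **178**, 827 (2020).

[8] T. A. Courtade, M. Fathi and A. Pananjady, Ann. Inst. H. Poincaré Probab. Stat. **55**, 777 (2019).

[9] S. G. Bobkov, G. P. Chistyakov and F. Götze, Ann. Probab. **41**, 2479 (2013).

[10] M. Z. Rácz and J. Richey, J. Theor. Probab. **32**, 898 (2019).

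[11] L.-S. Young, Ann. Math. **147**, 585 (1998).

[12] Q. Wang and L.-S. Young, Commun. Math. Phys. **218**, 1 (2001); Q. Wang and W. Ott, Commun. Pure Appl. Math. **64**, 1439 (2011).

[13] R. M. Gray, D. L. Neuhoff and P. C. Shields, Ann. Probab. **3**, 315 (1975); D. S. Ornstein and B. Weiss, Bull. Am. Math. Soc. **24**, 11 (1991).

[14] H. Furstenberg, Math. Systems Theory **1**, 1 (1967).

[15] A. D. Barbour, Probab. Theory Relat. Fields **72**, 289 (1986).

[16] W. B. Wu, Proc. Natl. Acad. Sci. USA **102**, 14150 (2005); S. Chatterjee, Ann. Probab. **36**, 1584 (2008).

[17] L. Gross, Am. J. Math. **97**, 1061 (1975).

[18] D. Nualart and G. Peccati, Ann. Probab. **33**, 177 (2005).

[19] F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000); see also M. Ledoux, I. Nourdin and G. Peccati, Geom. Funct. Anal. **25**, 256 (2015).

[20] C. Cuny, J. Dedecker, A. Korepanov and F. Merlevède, *Rates in almost sure invariance principle for nonuniformly hyperbolic maps*, arXiv:2307.12714.

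[21] T. Lindvall, *Lectures on the Coupling Method* (Wiley, New York, 1992), Chap. II.
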